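\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Kac polynomials and cluster scattering diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Kac polynomials of a quiver $Q$ without loops, for all dimension vectors, in terms of the quantum cluster scattering diagram of $Q\boxtimes A_\infty$. The link is a multiplicative character of a group of translation invariant elements of a quantum torus. We deduce a subtraction-free formula for the Kac polynomial of every dimension vector whose entries have greatest common divisor $2$. This is a partial answer to the problem of finding cancellation-free formulas for divisible dimension vectors. Higher divisibility remains open.
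\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a finite quiver without loops, with vertex set $I$. For $d\in\N^I$, let $A_d(q)$ be the Kac polynomial, which counts the absolutely indecomposable representations of dimension vector $d$ over $\mathbb F_q$. It has integer coefficients and is independent of the orientation \cite{Kac}. Its coefficients are non-negative. This was conjectured by Kac, proved in \cite{CBV} for indivisible $d$, and proved in \cite{HLRV} in general (see also \cite{Dav}). Hua's formula \cite{Hua} computes $A_d$ as a plethystic logarithm and therefore involves cancellations. The coefficients have recently been described by dimensions of spaces of polynomials \cite{JN}.

One would like to write $A_d$ as a sum of simpler non-negative terms, and ultimately as the generating function of a combinatorial set. For quivers with a loop at every vertex there are refinements of this kind indexed by multipartitions \cite{RV,Hua2}. For indivisible $d$, the polynomial $A_d$ records the Betti numbers of a smooth Nakajima variety \cite{CBV}, and it splits into the contributions of the fixed components of a torus action (cf.\ \cite{Moz2}). For divisible $d$ the corresponding variety is singular in general, and this argument does not apply.

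\medskip
This paper replaces torus localization by an algebraic identity that holds for every $d$. For $\gcd(d)=2$ the identity can be made subtraction-free. To our knowledge, no such formula was available for divisible dimension vectors of general quivers without loops.

We orient $Q$ so that $I=\{1,\dots,r\}$ and all arrows $i\to j$ satisfy $i<j$. Let $\langle d,e\rangle=\sum_id_ie_i-\sum_{i\to j}d_ie_j$ be the Euler form. Consider the lattice $\Gamma=\bigoplus_{p\in\Z}\Z^I$, its cone $\Gamma^+=\bigoplus_{p\in\Z}\N^I$, the shift $(\tau\alpha)_p=\alpha_{p-1}$, and the projection $\bar\alpha=\sum_p\alpha_p\in\Z^I$. Put
\begin{equation}\label{forms}
\chi(\alpha,\beta)=\sum_p\langle\alpha_p,\beta_p\rangle+\sum_p\langle\beta_{p+1},\alpha_p\rangle,
\qquad
\omega(\alpha,\beta)=\chi(\beta,\alpha)-\chi(\alpha,\beta).
\end{equation}
The form $\omega$ is the exchange form of the triangle product of $Q$ with a linearly oriented infinite line. The \emph{sites} of $\alpha$ are the integers $p$ with $\alpha_p\ne0$. For $d\neq0$, let $R_d$ be the finite set of all $\alpha\in\Gamma^+$ such that $\bar\alpha=d$ and the sites of $\alpha$ form an interval starting at $0$.

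Let $q=v^2$ and $\ell=-v$. The quantum cluster scattering diagram of $(\Gamma,\omega)$ is encoded by a single series $S$ in variables satisfying $Y^\alpha Y^\beta=\ell^{\omega(\alpha,\beta)}Y^{\alpha+\beta}$. Every linear function $\theta:\Gamma\to\R$ determines a factor $S^0_\theta$ of $S$, and $S_0^0=S$ (see \S\ref{sec:scat}). We write $[Y^\gamma]B$ for the coefficient of $Y^\gamma$ in $B$. Linear functions on $\Z^I$ are regarded as functions on $\Gamma$ through the projection.

\begin{theorem}[See Theorem \ref{th:trace}]\label{main1}
For every $d\ne0$ and every linear function $\vartheta:\Z^I\to\R$ with $\vartheta(d)=0$,
\[
\sum_{m\mid d}\frac{A_{d/m}(q^m)}{m(q^m-1)}
=\sum_{\gamma\in R_d}\ell^{-\chi(\gamma,\gamma)}\,[Y^\gamma]\log S^0_\vartheta .
\]
\end{theorem}

Now let $d$ be indivisible, and choose $\vartheta$ with kernel $\Z d$. For $\gamma\in R_d\sqcup R_{2d}$ we define in \S\ref{sec:double} a Laurent polynomial $P_\gamma\in\N[q^{\pm1}]$. Up to a power of $\ell$, it is the exponent of a wall of class $\gamma$ at a point near $\vartheta$. For $\alpha,\beta\in R_d$, consider the integer sequence $s_k=-\chi(\alpha,\tau^k\beta)$, which vanishes for $|k|\gg0$. We record its ascents by
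\begin{equation}\label{U}
U_{\alpha\beta}=\sum_{k\in\Z}\ \sum_{s_k\le j<s_{k+1}}q^j .
\end{equation}
For $\beta=\alpha$ we also put $J_\alpha=\{j\in\Z\mid\min(0,s_1)\le j<\max(0,s_1)\}$ and
\begin{equation}\label{W}
W_\alpha=\begin{cases}
\sum_{k\ge1}\sum_{s_k\le j<s_{k+1}}q^j& s_1\ge0,\\[2pt]
\sum_{k\ge1}\sum_{s_{k+1}\le j<s_k}q^j& s_1<0.
\end{cases}
\end{equation}
Finally, for $P\in\N[q^{\pm1}]$ let
\[
\Sigma_j(P)=\tfrac12\bigl(P(q)^2+\varepsilon_jP(q^2)\bigr),\qquad
\varepsilon_j=\begin{cases}(-1)^{j+1}&j\ge0,\\(-1)^j&j<0.\end{cases}
\]
If $P$ enumerates a graded set, then $\Sigma_j(P)$ enumerates its two-element multisets (for $\varepsilon_j=1$) or its two-element subsets (for $\varepsilon_j=-1$).

\begin{theorem}[See Theorem \ref{th:double}]\label{main2}
For every indivisible $d$ we have $A_d=\sum_{\alpha\in R_d}P_\alpha$ and
\begin{equation}\label{double}
A_{2d}=\sum_{\gamma\in R_{2d}}P_\gamma
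+\sum_{\substack{\{\alpha,\beta\}\subseteq R_d\\ \alpha\ne\beta}}U_{\alpha\beta}P_\alpha P_\beta
+\sum_{\alpha\in R_d}\Bigl(W_\alpha P_\alpha^2+\sum_{j\in J_\alpha}q^j\,\Sigma_j(P_\alpha)\Bigr).
\end{equation}
All summands belong to $\N[q^{\pm1}]$.
\end{theorem}

The formula for $A_d$ is the algebraic counterpart of the known decomposition into fixed components. The new statement is \eqref{double}. It falls short of a combinatorial rule for all Kac polynomials in two respects. We do not obtain a subtraction-free formula when the greatest common divisor is at least $3$. Moreover, although the $P_\gamma$ are computed by a finite recursion, their positivity is a theorem of Davison and Mandel \cite{DM}, which rests on the relation between Donaldson--Thomas invariants and intersection cohomology \cite{MeR}. We do not exhibit sets that they enumerate.

\medskip
The proof has three steps. In Section \ref{sec:scat} we write $S$ as a product of quantum dilogarithms indexed by vertices of $Q$ and intervals in $\Z$. The mutation sequence used for this is familiar from cluster theory (cf.\ \cite{GLS,Kel,HL}). In Section \ref{sec:char} we construct a character of a group of $\tau$-invariant series and show that it sends $S$ to Hua's series. The logarithm of this character is linear, which gives Theorem \ref{main1}. The character is a numerical analogue of torus localization for quiver moduli \cite{Wei} and of hyperbolic localization in Donaldson--Thomas theory \cite{Des}, but it requires no geometry. In Section \ref{sec:double} we expand to second order and pair the ascents of the sequences $s_k$ with their descents.

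\section{Scattering diagrams}\label{sec:scat}

\subsection{Quantum tori}
Let $N$ be a lattice with a basis $\cB$ and an integral skew-symmetric form $\omega$. Let $N^+=\N\cB$, and write $\alpha\le\gamma$ if $\gamma-\alpha\in N^+$. The sum of the coordinates of $\gamma$ is its \emph{degree} $|\gamma|$. Let $\T$ be the algebra of all formal sums $\sum_{\gamma\in N^+}c_\gamma Y^\gamma$ with $c_\gamma\in\Q(v)$, where
\[
Y^\alpha Y^\beta=\ell^{\omega(\alpha,\beta)}Y^{\alpha+\beta}.
\]
The product is defined even for infinite $\cB$, because each $\gamma$ has finitely many decompositions. The series with constant term $1$ form a group $G$.

The series supported on one ray form a commutative algebra. On such an algebra, and on $\Q(v)[[x_i\mid i\in I]]$, we use the Adams operations $\psi_m$ which raise $v$ and the monomials $Y^\gamma$, $x^d$ to their $m$-th powers. We put $\Exp(f)=\exp\sum_{m\ge1}\psi_m(f)/m$ and denote the inverse map by $\Log$. Note that $\psi_2(\ell)=-q$. With $(n)=\prod_{k=1}^n(1-q^{-k})$, the quantum dilogarithm is
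\begin{equation}\label{dilog}
\E(Y^\gamma)=\Exp\Bigl(\frac{Y^\gamma}{\ell-\ell^{-1}}\Bigr)=\sum_{n\ge0}\frac{\ell^{-n^2}}{(n)}Y^{n\gamma}.
\end{equation}

Let $\theta:N\to\R$ be linear. By induction on the degree, every $B\in G$ has a unique factorization
\begin{equation}\label{fact}
B=B^+_\theta B^0_\theta B^-_\theta
\end{equation}
in $G$ such that the non-constant terms of the three factors have $\theta>0$, $\theta=0$ and $\theta<0$, respectively. We call $\theta$ \emph{$\gamma$-generic} if $\theta(\gamma)=0$ and $\theta(\alpha)\ne0$ for all $0<\alpha<\gamma$ not proportional to $\gamma$. In this case we let $B'$ be the part of $B^0_\theta$ supported on the ray of $\gamma$ and put
\begin{equation}\label{Omega}
\Omega_\gamma(B,\theta)=(\ell-\ell^{-1})\,[Y^\gamma]\Log B'.
\end{equation}

The \emph{mutation} of a basis at one of its elements $c$ replaces $c$ by $-c$ and every other element $b$ by $b+\max(0,\omega(b,c))\,c$. A sequence $c_1,\dots,c_n\in N^+$ is a \emph{maximal green sequence} if one can mutate $\cB$ successively at $c_1,\dots,c_n$ and the result is $-\cB$.

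We need the following known facts on quantum cluster scattering diagrams. We state them for the product $S$ of the wall-crossing factors between the positive and the negative chamber. For (1) see \cite{KS} and \cite[\S1]{GHKK}. Statement (2) is the positivity theorem for quantum scattering diagrams of \cite{DM}. Statement (3) is the description of the walls of the cluster complex that follows from mutation invariance; see \cite[\S\S1--2]{GHKK}, and \cite{DM,Mou} for the quantum case.

\begin{theorem}\label{known}
Assume that $\cB$ is finite.
\begin{enumerate}
\item There is a unique $S\in G$ such that, for all $\gamma>0$ and all $\gamma$-generic $\theta$ sufficiently close to $\omega(-,\gamma)$, one has $\Omega_\gamma(S,\theta)=1$ if $\gamma\in\cB$ and $\Omega_\gamma(S,\theta)=0$ otherwise.
\item For all $\gamma>0$ and all $\gamma$-generic $\theta$, one has $\Omega_\gamma(S,\theta)\in\N[\ell^{\pm1}]$.
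\item If $c_1,\dots,c_n$ is a maximal green sequence, then $S=\E(Y^{c_1})\cdots\E(Y^{c_n})$.
\end{enumerate}
\end{theorem}

The condition in (1) determines $[Y^\gamma]S$ from the coefficients $[Y^\alpha]S$ with $\alpha<\gamma$. Hence $S$ is compatible with passing to a subset of $\cB$. It is therefore defined for infinite $\cB$ as well, and (1) and (2) remain true.

\subsection{A product formula}
From now on $N=\Gamma$, with its standard basis and the form \eqref{forms}. The shift $\tau$ preserves $\chi$, and \eqref{forms} gives
\begin{equation}\label{serre}
\chi(\alpha,\beta)=\chi(\beta,\tau\alpha).
\end{equation}
Thus $\tau$ acts on $\T$, and $\tau S=S$ by uniqueness. For $K\subseteq\Z$, let $B_K$ be the sum of the terms of $B$ whose sites all lie in $K$. The map $B\mapsto B_K$ is an algebra homomorphism.

We identify $\Gamma$ with $\Z^I\otimes\Z^{(\Z)}$. Let $e_i$ be the standard basis of $\Z^I$. We denote the indicator function of an interval $[a,b]$ by the same symbol, and abbreviate $[a,a]$ to $[a]$.

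\begin{proposition}\label{product}
For $L\ge0$ we have
\[
S_{[0,L]}=\prod_{a=0}^L\ \prod_{b=a}^L\ \prod_{i=1}^r\E\bigl(Y^{e_i\otimes[a,b]}\bigr),
\]
where the triples $(a,b,i)$ increase lexicographically from left to right.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(3) it suffices to check that these vectors form a maximal green sequence. For $s\in\Z^{(\Z)}$, formula \eqref{forms} gives
\begin{equation}\label{uw}
\omega\bigl(e_j\otimes s,\ e_i\otimes[a,b]\bigr)=\langle e_i,e_j\rangle\,u(s)+\langle e_j,e_i\rangle\,w(s),
\end{equation}
where $u(s)=s(b)-s(a-1)$ and $w(s)=s(b+1)-s(a)$. Let $\cS(a,b)$ be the set of the $L+1$ functions in the following table.
\[
\begin{array}{l|l|c|c}
s&\text{present for}&u(s)&w(s)\\ \hline
-[p]&0\le p\le a-2&0&0\\
-[a-1,L]&a\ge1&0&\delta_{b,L}\\
-[a,b-1]&b>a&0&1\\
{}[p]&a<p<b&0&0\\
{}[a,b]&&1&-1\\
{}[p]&b<p\le L&0&\delta_{p,b+1}
\end{array}
\]
Let $\cS'(a,b)$ be obtained from $\cS(a,b)$ by the replacements
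\[
[a,b]\mapsto-[a,b],\qquad -[a,b-1]\mapsto[b],\qquad [b+1]\mapsto[a,b+1]
\]
and, if $b=L$, by $-[a-1,L]\mapsto-[a-1]$. Each replacement is made only when its source is present. Then $\cS'(a,b)=\cS(a,b+1)$ for $b<L$, and $\cS'(a,L)=\cS(a+1,a+1)$ for $a<L$. Moreover, $\cS(0,0)=\{[0],\dots,[L]\}=-\cS'(L,L)$. Observe that $u\ge0$ on $\cS(a,b)$ and $w\ge0$ on $\cS'(a,b)$.

We claim that just before step $(a,b,i)$ the basis is the union of the sets $e_j\otimes\cS'(a,b)$ for $j<i$ and $e_j\otimes\cS(a,b)$ for $j\ge i$. This holds initially. Assume it for one step, and mutate at $e_i\otimes[a,b]$.

If $j>i$, then $\langle e_j,e_i\rangle=0$ and $\langle e_i,e_j\rangle\le0$. So \eqref{uw} is non-positive on $\cS(a,b)$, and these vectors do not change. If $j<i$, then $\langle e_i,e_j\rangle=0$ and $\langle e_j,e_i\rangle\le0$, and the same conclusion holds for $\cS'(a,b)$. If $j=i$, then \eqref{uw} equals $u(s)+w(s)$, and the table shows that the mutation turns $\cS(a,b)$ into $\cS'(a,b)$. This proves the claim. After the last step the basis is the negative of the initial one.
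\end{proof}

For a $\gamma$-generic $\theta$, we define
\begin{equation}\label{P}
P_\gamma(\theta)=\ell^{1-\chi(\gamma,\gamma)}\,\Omega_\gamma(S,\theta).
\end{equation}

\begin{lemma}\label{parity}
We have $P_\gamma(\theta)\in\N[q^{\pm1}]$.
\end{lemma}

\begin{proof}
In view of Theorem \ref{known}(2), we only have to show that $P_\gamma(\theta)\in\Q(q)$. As $\omega(\alpha,\beta)\equiv\chi(\alpha,\beta)+\chi(\beta,\alpha)$ modulo $2$, the rules $v\mapsto-v$ and $Y^\alpha\mapsto(-1)^{\chi(\alpha,\alpha)}Y^\alpha$ define a ring automorphism of $\T$. For $c=e_i\otimes[a,b]$ the number $\chi(c,c)=2(b-a)+1$ is odd, so this automorphism fixes $\E(Y^c)$. By Proposition \ref{product} and $\tau$-invariance it fixes $S$. By uniqueness in \eqref{fact} it fixes $S_\theta^0$.

The fixed series on the ray of a primitive vector $\delta$ form the ring $\Q(q)[[v^{\chi(\delta,\delta)}Y^\delta]]$. This ring is stable under the Adams operations, hence under $\Log$. Thus $\Omega_\gamma(S,\theta)/(\ell-\ell^{-1})\in\ell^{\chi(\gamma,\gamma)}\Q(q)$, as required.
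\end{proof}

\section{A character of the group of invariant series}\label{sec:char}

\subsection{Local series}
Two subsets of $\Z$ are \emph{separated} if their distance is at least $2$. If the sites of $\alpha$ and $\beta$ are separated, then $\chi(\alpha,\beta)=\chi(\beta,\alpha)=0$. In particular, $Y^\alpha$ and $Y^\beta$ commute.

\begin{definition}
A series $B\in G$ is \emph{local} if $B_{K\cup K'}=B_KB_{K'}$ for all separated $K,K'$. Let $\cG$ be the set of local $\tau$-invariant series.
\end{definition}

The set $\cG$ is a group. Taking logarithms, we see that $B$ is local if and only if the sites of every monomial of $\log B$ form an interval. Hence $\cG$ is closed under the operations $B\mapsto B^t=\exp(t\log B)$ for $t\in\Q$.

\begin{lemma}\label{local}
For every $\theta$, the series $S^0_\theta$ is local. It belongs to $\cG$ if $\theta$ is $\tau$-invariant. The same holds for $S^\pm_\theta$. If $\theta$ is $\gamma$-generic and the sites of $\gamma$ do not form an interval, then $P_\gamma(\theta)=0$.
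\end{lemma}

\begin{proof}
An interval contained in a union of two separated sets lies in one of them. So $S$ is local by Proposition \ref{product} and $\tau$-invariance. Uniqueness in \eqref{fact} implies the assertions on the factors.

For the last assertion, split the sites of $\gamma$ into non-empty separated sets $K,K'$. Let $0<\alpha\le\gamma$ be proportional to $\gamma$. The part of $\alpha$ with sites in $K$ is not proportional to $\gamma$, so it does not occur in $S_\theta^0$. By locality, $[Y^\alpha]S^0_\theta=0$.
\end{proof}

Let $\T^{\rm f}\subset\T$ be the subalgebra of series having finitely many terms of each degree. It contains the inverse of each of its elements with constant term $1$.

\begin{lemma}\label{finite}
Let $B\in\cG$ and $m\ge1$. If $Y^\gamma$ occurs in $B_{\ge0}B_{\ge m}^{-1}$, then the sites of $\gamma$ lie in $[0,m+|\gamma|-2]$. In particular, $B_{\ge0}B_{\ge m}^{-1}\in\T^{\rm f}$.
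\end{lemma}

\begin{proof}
One of the $|\gamma|+1$ integers $m-1,\dots,m-1+|\gamma|$ is not a site of $\gamma$. Call it $c$. The restriction of our series to $\Z\setminus\{c\}$ is
\[
B_{[0,c-1]}B_{>c}\bigl(B_{[m,c-1]}B_{>c}\bigr)^{-1}=B_{[0,c-1]}B_{[m,c-1]}^{-1}.
\]
It still contains $Y^\gamma$, so the sites of $\gamma$ lie in $[0,c-1]$.
\end{proof}

\subsection{The character}
Define a linear map
\[
\ev:\T^{\rm f}\to\Q(v)[[x_i\mid i\in I]],\qquad Y^\gamma\mapsto\ell^{-\chi(\gamma,\gamma)}x^{\bar\gamma}.
\]
It is not multiplicative. Instead, we have
\begin{equation}\label{evprod}
\ev(Y^{\gamma_1}\cdots Y^{\gamma_n})=q^{-\sum_{k<l}\chi(\gamma_k,\gamma_l)}\prod_k\ev(Y^{\gamma_k}).
\end{equation}
Together with \eqref{serre}, this shows that $\ev$ is a twisted trace:
\begin{equation}\label{twisted}
\ev(fg)=\ev(g\cdot\tau f),\qquad f,g\in\T^{\rm f}.
\end{equation}
For $B\in\cG$, we put
\[
\Psi_B=B_{\ge0}B_{\ge1}^{-1},\qquad T(B)=\ev(\Psi_B).
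\]

\begin{theorem}\label{character}
For $B,C\in\cG$ we have $T(BC)=T(B)T(C)$. Moreover,
\begin{equation}\label{linear}
\log T(B)=\sum_{d\ne0}x^d\sum_{\gamma\in R_d}\ell^{-\chi(\gamma,\gamma)}\,[Y^\gamma]\log B .
\end{equation}
\end{theorem}

\begin{proof}
Fix $n\ge1$ and $m>n$, and put $h=B_{\ge0}B_{\ge m}^{-1}\in\T^{\rm f}$. Since $B$ is $\tau$-invariant, $\tau h=B_{\ge1}B_{\ge m+1}^{-1}$. We also have $\Psi_{BC}=B_{\ge0}\Psi_CB_{\ge1}^{-1}$. Therefore
\[
h^{-1}\,\Psi_{BC}\,\tau h=B_{\ge m}\Psi_CB_{\ge m+1}^{-1}.
\]
By \eqref{twisted} with $f=h^{-1}$, the map $\ev$ sends the left side to $T(BC)$.

We compute the right side modulo terms of degree greater than $n$. By Lemma \ref{finite}, the remaining terms of $\Psi_C$ have sites in $[0,n-1]$, and this set is separated from $[m,\infty)$. So the right side is congruent to $\Psi_C\cdot\tau^m\Psi_B$. By \eqref{evprod}, its image under $\ev$ is congruent to $T(C)T(B)$. As $n$ was arbitrary, $T$ is multiplicative.

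In particular, $T(B^t)=T(B)^t$ for all $t\in\N$. Every coefficient of $\Psi_{B^t}$ is a polynomial in $t$, and the bound in Lemma \ref{finite} does not depend on $t$. Hence the coefficients of both sides are polynomials in $t$, and we may compare their derivatives at $t=0$. This gives
\[
\log T(B)=\ev\bigl((\log B)_{\ge0}-(\log B)_{\ge1}\bigr).
\]
The difference consists of the terms of $\log B$ whose smallest site is $0$. By locality, their exponents belong to the sets $R_d$.
\end{proof}

\subsection{Hua's series}
Hua's formula \cite{Hua}, in the plethystic form of \cite{Moz1}, states that
\begin{equation}\label{hua}
\sum_{(m_k)}\frac{q^{-\sum_{k,l}\min(k,l)\langle m_k,m_l\rangle}}{\prod_{k,i}(m_{k,i})}\,x^{\sum_kkm_k}
=\Exp\Bigl(\frac{\sum_{d\ne0}A_d(q)x^d}{q-1}\Bigr).
\end{equation}
The sum runs over all sequences $m_1,m_2,\ldots\in\N^I$ with finitely many non-zero terms.

\begin{proposition}\label{TS}
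The series \eqref{hua} is equal to $T(S)$.
\end{proposition}

\begin{proof}
Put $c_{k,i}=e_i\otimes[0,k-1]$. Applying Proposition \ref{product} to $[0,L]$ and to $[1,L]$ and letting $L$ grow, we obtain
\[
\Psi_S=\prod_{k\ge1}\prod_{i=1}^r\E(Y^{c_{k,i}})
\]
in lexicographic order. By \eqref{forms},
\[
\chi(c_{k,i},c_{l,j})=\min(k,l)\langle e_i,e_j\rangle+\min(k,l-1)\langle e_j,e_i\rangle .
\]
In particular, $\chi(c_{k,i},c_{k,i})=2k-1$. So $\ev$ sends the $n$-th term of $\E(Y^{c_{k,i}})$ to $q^{-kn^2}x_i^{kn}/(n)$.

If $(k,i)$ precedes $(l,j)$, then
\[
\chi(c_{k,i},c_{l,j})=\min(k,l)\bigl(\langle e_i,e_j\rangle+\langle e_j,e_i\rangle\bigr).
\]
This is clear for $k<l$. For $k=l$ it holds because $i<j$ implies $\langle e_j,e_i\rangle=0$. Expanding the product and using \eqref{evprod}, we obtain the left side of \eqref{hua} term by term.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{main1}]\label{th:trace}
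If $d\ne0$ and $\vartheta(d)=0$, then
\[
\sum_{m\mid d}\frac{A_{d/m}(q^m)}{m(q^m-1)}
=\sum_{\gamma\in R_d}\ell^{-\chi(\gamma,\gamma)}\,[Y^\gamma]\log S^0_\vartheta .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{TS}, the left side is the coefficient of $x^d$ in $\log T(S)$. By Lemma \ref{local} and Theorem \ref{character},
\[
\log T(S)=\log T(S_\vartheta^+)+\log T(S^0_\vartheta)+\log T(S_\vartheta^-).
\]
The first and last summands only involve monomials $x^e$ with $\vartheta(e)\ne0$. It remains to apply \eqref{linear} to the middle one.
\end{proof}

\section{Subtraction-free formulas}\label{sec:double}

\subsection{Expansion to second order}
Let $d\in\N^I$ be indivisible, and let $\vartheta:\Z^I\to\R$ have kernel $\Z d$. Put $B=S^0_\vartheta$. If $Y^\gamma$ occurs in $B$, then $\bar\gamma\in\N d$.

For $\alpha\in\Gamma^+$ with $\bar\alpha=d$, the function $\vartheta$ is $\alpha$-generic. We put $P_\alpha=P_\alpha(\vartheta)$ and $a_\alpha=[Y^\alpha]B$. By \eqref{Omega} and \eqref{P},
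\begin{equation}\label{a}
a_\alpha=[Y^\alpha]\log B=\ell^{\chi(\alpha,\alpha)}\frac{P_\alpha}{q-1}.
\end{equation}

For $\gamma\in\Gamma^+$ with $\bar\gamma=2d$, the function $\vartheta$ need not be $\gamma$-generic. We choose a $\gamma$-generic function $\eta$ and put
\[
\theta_\gamma=\vartheta+\epsilon\,\omega(-,\gamma)+\epsilon^2\eta,\qquad P_\gamma=P_\gamma(\theta_\gamma),
\]
where $\epsilon>0$ is sufficiently small. The next lemma shows that $P_\gamma$ does not depend on these choices and that $P_{\tau\gamma}=P_\gamma$. We set $a_{\gamma/2}=0$ if $\gamma\notin2\Gamma$.

\begin{lemma}\label{second}
If $\bar\gamma=2d$, then
\[
[Y^\gamma]\log B=\ell^{\chi(\gamma,\gamma)}\frac{P_\gamma}{q-1}+\frac12\psi_2(a_{\gamma/2})
+\frac14\sum_{\alpha+\beta=\gamma}\bigl(\ell^{|\omega(\alpha,\beta)|}-\ell^{-|\omega(\alpha,\beta)|}\bigr)a_\alpha a_\beta .
\]
The sum runs over ordered pairs in $\Gamma^+$ with $\bar\alpha=\bar\beta=d$.
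\end{lemma}

\begin{proof}
We discard all monomials $Y^\alpha$ with $\alpha\not\le\gamma$. On the remaining exponents, $\theta_\gamma$ has the sign of $\vartheta$ whenever $\vartheta$ is non-zero. By uniqueness in \eqref{fact}, we have $S^0_{\theta_\gamma}=B^0_{\theta_\gamma}$.

Consider the coefficient of $Y^\gamma$ in $B=B^+_{\theta_\gamma}B^0_{\theta_\gamma}B^-_{\theta_\gamma}$. By \eqref{Omega}, the middle factor contributes
\[
\ell^{\chi(\gamma,\gamma)}\frac{P_\gamma}{q-1}+\frac12\bigl(a_{\gamma/2}^2+\psi_2(a_{\gamma/2})\bigr).
\]
All other contributions come from unordered pairs $\alpha\ne\beta$ with $\alpha+\beta=\gamma$ and $\bar\alpha=\bar\beta=d$. Exactly one member of such a pair, say $\alpha$, has $\theta_\gamma(\alpha)>0$. Then $\omega(\alpha,\beta)=\omega(\alpha,\gamma)\ge0$. The term $a_\alpha Y^\alpha$ belongs to the first factor and $a_\beta Y^\beta$ to the last, so the pair contributes $\ell^{|\omega(\alpha,\beta)|}a_\alpha a_\beta$.

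To pass from $B$ to $\log B$, we subtract $\frac12\sum\ell^{\omega(\alpha,\beta)}a_\alpha a_\beta$, summed over ordered pairs. This removes $\frac12a_{\gamma/2}^2$. For each unordered pair it leaves $\frac12(\ell^{|\omega(\alpha,\beta)|}-\ell^{-|\omega(\alpha,\beta)|})a_\alpha a_\beta$.
\end{proof}

\subsection{Ascents and descents}
For $m,n\in\Z$, put
\[
V(m,n)=\frac{q^{\max(m,n)}-q^{\min(m,n)}}{q-1}=\sum_{\min(m,n)\le j<\max(m,n)}q^j .
\]

\begin{lemma}\label{paths}
Let $\alpha,\beta\in R_d$ and $s_k=-\chi(\alpha,\tau^k\beta)$. Then
\begin{enumerate}
\item $\sum_{k\in\Z}V(s_k,s_{k+1})=2U_{\alpha\beta}=2U_{\beta\alpha}$.
\item $U_{\alpha\alpha}=2W_\alpha+\sum_{j\in J_\alpha}q^j$.
\item If $\beta=\alpha$, then $s_0=s_1$ and $\dfrac{(-q)^{s_0}-1}{q+1}=\sum_{j\in J_\alpha}\varepsilon_jq^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $q^j$ in $\sum_kV(s_k,s_{k+1})$ is the number of times that the sequence crosses the height $j+\frac12$. The coefficient of $q^j$ in $U_{\alpha\beta}$ is the number of upward crossings. The sequence begins and ends at $0$, so exactly half of the crossings are upward. By \eqref{serre} we have $-\chi(\beta,\tau^k\alpha)=s_{1-k}$. Thus exchanging $\alpha$ and $\beta$ reverses the sequence. This proves (1).

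Let $\beta=\alpha$, so that $s_k=s_{1-k}$. The ascents with $k<0$ are the mirror images of the descents with $k\ge1$, and $s_0=s_1$. Therefore $U_{\alpha\alpha}=U^++U^-$, where $U^+$ and $U^-$ are the first and the second sum in \eqref{W}. The sequence $(s_k)_{k\ge1}$ runs from $s_1$ to $0$. Hence $U^--U^+=\pm\sum_{j\in J_\alpha}q^j$, with the sign of $s_1$. This proves (2).

For (3), the fraction equals $-\sum_{0\le j<s_0}(-q)^j$ if $s_0\ge0$, and it equals $\sum_{s_0\le j<0}(-q)^j$ if $s_0<0$.
\end{proof}

\subsection{Proof of the formula}

\begin{theorem}[cf.\ Theorem \ref{main2}]\label{th:double}
We have $A_d=\sum_{\alpha\in R_d}P_\alpha$, and $A_{2d}$ is given by \eqref{double}. All summands of these formulas belong to $\N[q^{\pm1}]$.
\end{theorem}

\begin{proof}
The first formula follows from Theorem \ref{th:trace} and \eqref{a}. For $2d$, the same theorem gives
\begin{equation}\label{start}
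\frac{A_{2d}(q)}{q-1}+\frac{A_d(q^2)}{2(q^2-1)}=\sum_\gamma\ell^{-\chi(\gamma,\gamma)}\,[Y^\gamma]\log B .
\end{equation}
Since $B$ is local, we may let $\gamma$ run over all $\tau$-orbits in $\Gamma^+$ with $\bar\gamma=2d$. We insert the three terms of Lemma \ref{second} and sum them separately. By Lemma \ref{local}, only translates of elements of $R_d$ and $R_{2d}$ give non-zero $P_\alpha$ and $P_\gamma$.

The first term contributes $\frac1{q-1}\sum_{\gamma\in R_{2d}}P_\gamma$.

For the second term, let $\gamma=2\alpha$ and $s=-\chi(\alpha,\alpha)$. Then $\ell^{-\chi(\gamma,\gamma)}=q^{2s}$. By \eqref{a}, we have $\psi_2(a_\alpha)=(-q)^{-s}P_\alpha(q^2)/(q^2-1)$. So the second term contributes
\[
\frac1{2(q^2-1)}\sum_{\alpha\in R_d}(-q)^{-\chi(\alpha,\alpha)}P_\alpha(q^2).
\]

For the third term, let $\gamma=\alpha+\beta$. By \eqref{a}, the two expressions $\ell^{\pm\omega(\alpha,\beta)-\chi(\gamma,\gamma)}a_\alpha a_\beta$ are
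\[
q^{-\chi(\alpha,\beta)}\frac{P_\alpha P_\beta}{(q-1)^2}\qquad\text{and}\qquad q^{-\chi(\beta,\alpha)}\frac{P_\alpha P_\beta}{(q-1)^2}.
\]
As $\chi(\beta,\alpha)=\chi(\alpha,\tau\beta)$, the ordered pair $(\alpha,\beta)$ contributes
\[
\frac{P_\alpha P_\beta}{4(q-1)}\,V\bigl(-\chi(\alpha,\beta),-\chi(\alpha,\tau\beta)\bigr).
\]
The relevant pairs, up to simultaneous translation, are $(\alpha,\tau^k\beta)$ with $\alpha,\beta\in R_d$ and $k\in\Z$. By Lemma \ref{paths}(1), their total contribution is $\frac1{2(q-1)}\sum_{\alpha,\beta\in R_d}U_{\alpha\beta}P_\alpha P_\beta$.

We multiply \eqref{start} by $q-1$ and substitute $A_d(q^2)=\sum_\alpha P_\alpha(q^2)$. The result is
\[
A_{2d}=\sum_{\gamma\in R_{2d}}P_\gamma+\frac12\sum_{\alpha,\beta\in R_d}U_{\alpha\beta}P_\alpha P_\beta
+\frac12\sum_{\alpha\in R_d}\frac{(-q)^{-\chi(\alpha,\alpha)}-1}{q+1}P_\alpha(q^2).
\]
The terms with $\alpha\ne\beta$ give the second sum of \eqref{double}. By Lemma \ref{paths}(2) and (3), the remaining terms belonging to $\alpha$ add up to
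\[
W_\alpha P_\alpha^2+\sum_{j\in J_\alpha}\frac{q^j}2\bigl(P_\alpha(q)^2+\varepsilon_jP_\alpha(q^2)\bigr).
\]
This proves \eqref{double}. The positivity of the summands follows from Lemma \ref{parity}.
\end{proof}

\begin{example}
Let $Q$ have two vertices and $m\ge2$ arrows $1\to2$. Take $d=(1,1)$ and $\vartheta(e_2)=1=-\vartheta(e_1)$. For basis vectors $b,c$ over $e_1,e_2$, the wall of class $b+c$ at $\vartheta$ is non-trivial only if $\omega(b,c)>0$. This happens exactly when $b$ and $c$ have the same site, and then $\omega(b,c)=m$. So the only $\alpha\in R_d$ with $P_\alpha\ne0$ is $\alpha=d\otimes[0]$, and $P_\alpha=1+q+\dots+q^{m-1}$.

We have $s_0=s_1=m-2$ and $s_k=0$ otherwise. Hence $W_\alpha=0$ and
\[
A_{(2,2)}=\sum_{\gamma\in R_{(2,2)}}P_\gamma+\sum_{j=0}^{m-3}q^j\,\Sigma_j(1+q+\dots+q^{m-1}).
\]
For $m=3$ the last sum is $q+q^2+q^3$. Thus the formula $A_d=\sum_\alpha P_\alpha$ does not extend verbatim to divisible vectors.
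\end{example}

\begin{remark}
For $A_{kd}$ with $k\ge3$, Theorem \ref{th:trace} involves configurations of three or more translates of the same vector $\alpha\in R_d$. For two translates, the denominators and signs were removed by Lemma \ref{paths}. We do not know an analogue of this lemma for three or more translates.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CBV} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, with an appendix by H. Nakajima, Invent. Math. 155 (2004).
\bibitem{Dav} B. Davison, \emph{Purity of critical cohomology and Kac's conjecture}, Math. Res. Lett. 25 (2018).
\bibitem{DM} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).
\bibitem{Des} P. Descombes, \emph{Hyperbolic localization of the Donaldson--Thomas sheaf}, preprint, 2022.
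\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. 177 (2013).
\bibitem{HL} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).
\bibitem{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem{Hua2} J. Hua, \emph{A refinement of the Kac polynomials for quivers with enough loops}, preprint, 2022.
\bibitem{JN} S. Jindal and A. Negu\c{t}, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.
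\bibitem{Kac} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{Kel} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, in: Representations of algebras and related topics, Eur. Math. Soc., 2011.
\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical geometry, Springer, 2014.
\bibitem{MeR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem{Mou} L. Mou, \emph{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.
\bibitem{Moz1} S. Mozgovoy, \emph{A computational criterion for the Kac conjecture}, J. Algebra 318 (2007).
\bibitem{Moz2} S. Mozgovoy, \emph{Translation quiver varieties}, J. Pure Appl. Algebra 227 (2023).
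\bibitem{RV} F. Rodriguez Villegas, \emph{A refinement of the A-polynomial of quivers}, preprint, 2011.
\bibitem{Wei} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).
\end{thebibliography}
\end{document}
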